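# A Short Proof of the Wiechman–Sason Bounds on the Parity-Check Density and Achievable Rates of Binary Linear Block Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the bounds of Wiechman and Sason on the parity-check density, the achievable rates and the bit error probability of binary linear block codes over memoryless binary-input output-symmetric (MBIOS) channels. Earlier proofs split the channel output into magnitudes, a syndrome and a position in a coset, and then bound the entropies of these parts. Our proof compares the output with one explicit probability density, a product with one factor per parity check. Linear independence of the checks shows that this product integrates to one. Jensen's inequality and the series of the logarithm then give the bound on the conditional entropy from which the other results follow. The constants are unchanged, including the sharper constant for the erasure channel, and the same argument covers matrices with redundant rows.

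## 1 Introduction

An iteration of message-passing decoding for a low-density parity-check (LDPC) code takes time proportional to the number of ones in its parity-check matrix. It is therefore natural to ask how many ones are needed, per information bit, for reliable communication at a fraction $1-\varepsilon$ of capacity.

Gallager [2, Theorem 3.3] showed that checks of a fixed degree keep the rate away from the capacity of the binary symmetric channel (BSC), whatever the decoder. Burshtein *et al.* [1] extended his bound to MBIOS channels by taking hard decisions on the output. Sason and Urbanke [12] deduced that the parity-check density must grow like $\ln\frac1\varepsilon$, and showed that this order is attainable.

Wiechman and Sason [16] removed the loss caused by hard decisions. Their central result is a lower bound on the conditional entropy of the codeword given the channel output [16, Proposition 4.1]. It leads to their "un-quantized" bounds on the density [16, Theorem 4.1], and on the rate and the bit error probability [16, Corollaries 4.1 and 4.2]. These are the results proved here.

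The entropy bound was later extended to parallel channels [13] and treated in the book of Richardson and Urbanke [8, Section 4.11]. The shortest derivation that we know of is the one outlined by Sason [11, Section II-C]. Like the derivations in [13, 16], it follows Gallager in bounding the entropy of a syndrome, with the magnitudes of the log-likelihood ratios (LLRs) as side information.

Our proof works directly with the channel output and uses no syndrome. Let $t(y)=\tanh(\mathrm{LLR}(y)/2)$, let $f$ be the output density for a uniform input bit, and let $S_1,\dots,S_r$ be linearly independent checks. The main observation is that

$$\prod_{i=1}^n f(y_i)\ \prod_{j=1}^r\Big(1+\prod_{i\in S_j}t(y_i)\Big)$$

is a probability density, however the checks overlap. The mutual information is then bounded by the expected logarithm of a ratio of products, with one term for each code bit and one for each check.

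The tools are classical. Bounding mutual information through an auxiliary output distribution is a standard method [5, 15]. The density above is a Riesz product [9]. Such products appear in work on Chang's lemma [6, 10], whose entropic proof [4] is close in spirit to Gallager's argument. The expansion of a logarithm in which odd and even moments pair up is familiar from the statistical-mechanics analysis of LDPC codes [3, 7]. Our contribution is the choice of this auxiliary density and the resulting proof, which we have not found in the literature. The bounds themselves belong to the works cited above.

Section 2 fixes the notation, and Section 3 contains the complete proof. Section 4 deduces the quantized bounds of [16], and Section 5 concludes the paper. An appendix matches our constants with those of [16] and gives an example concerning redundant rows.

## 2 Preliminaries

The bits 0 and 1 are sent as $+1$ and $-1$. A word $\mathbf x$ thus satisfies the check with support $S$ exactly when $\prod_{i\in S}x_i=1$. The channel has transition density $W(y|x)=W(-y|-x)$, and integrals over $y$ are read as sums for a discrete output. Its capacity $C$ is attained by a uniform input, and we assume that $0<C<1$. We write $\mathbf X$ for a uniformly chosen codeword, $\mathbf Y$ for the received sequence, $\log$ for the logarithm to base 2, and $h_2$ for the binary entropy function.

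The first two definitions are those of [12, 16].

**Definition 2.1 (Capacity-Approaching Codes).** Codes $\mathcal C_m$ of rates $R_m$ *achieve a fraction $1-\varepsilon$ of capacity with vanishing bit error probability* if $R_m\to(1-\varepsilon)C$ and their bit error probabilities tend to zero under some decoder.

**Definition 2.2 (Parity-Check Density).** A parity-check matrix of a code of length $n$ and rate $R$ has *density* $\Delta$ if it contains $nR\Delta$ ones.

**Definition 2.3 (Soft Output).** Let

$$f(y)\triangleq\frac{W(y|1)+W(y|-1)}{2},\qquad t(y)\triangleq\frac{W(y|1)-W(y|-1)}{2f(y)},$$

where outputs with $f(y)=0$ are discarded.

The density $f$ is even, the function $t$ is odd, $|t|\le1$, and

$$W(y|x)=f(y)\,\bigl(1+x\,t(y)\bigr).\tag{1}$$

In particular, the odd moments of $t$ vanish. For $p=1,2,\dots$ we have

$$\int f\,t^{2p-1}\,dy=0,\qquad\text{and we set}\qquad g_p\triangleq\int f\,t^{2p}\,dy\in[0,1].\tag{2}$$

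The numbers $g_p$ equal the LLR integrals in [16] (see Appendix A.1). The bounds are expressed through

$$\varphi(k)\triangleq\sum_{p=1}^\infty\alpha_p\,g_p^{\,k},\qquad \alpha_p\triangleq\frac{1}{2\ln2}\cdot\frac1{p(2p-1)}.\tag{3}$$

Finally, let $U_1,\dots,U_{nR}$ be the information bits, and let $P_{\mathrm b}$ be the average of their error probabilities $P_i$ under some decoder. Fano's inequality and the concavity of $h_2$ give

$$H(\mathbf X|\mathbf Y)\le\sum_{i=1}^{nR}H(U_i|\mathbf Y)\le\sum_{i=1}^{nR}h_2(P_i)\le nR\,h_2(P_{\mathrm b}).\tag{4}$$

If errors are averaged over the $n$ code bits instead, the same argument gives $n\,h_2(P_{\mathrm b})$. The asymptotic results below hold under either convention.

## 3 Bounds Based on an Auxiliary Output Density

### 3.1 A Lower Bound on the Conditional Entropy

**Proposition 3.1.** Let a binary linear code of length $n$ and rate $R$ be used over an MBIOS channel. Consider any parity-check matrix of the code, with $c$ rows of which a fraction $d_k$ have weight $k$. Then

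$$\frac{H(\mathbf X|\mathbf Y)}{n}\ \ge\ 1-C-\frac cn\Big(1-\sum_kd_k\,\varphi(k)\Big).\tag{5}$$

For a matrix of full rank, $c/n=1-R$ and (5) is [16, Proposition 4.1]. The proof uses one calculation. Put $D_i\triangleq X_i\,t(Y_i)$ and $D_S\triangleq\prod_{i\in S}D_i$.

**Lemma 3.1.** For any input distribution and any set $S$ of $k$ positions,

$$\mathbb E\log(1+D_S)=\varphi(k).$$

Moreover, $\sum_p\alpha_p=1$ and $\varphi(1)=C$.

*Proof.* Given $\mathbf X=\mathbf x$, the $D_i$ are independent. By (1), the $s$-th moment of $D_i$ is $\int f\,(x_it)^s(1+x_it)\,dy$. By (2), this equals $g_p$ both for $s=2p-1$ and for $s=2p$. Hence

$$\mathbb E\,D_S^{2p-1}=\mathbb E\,D_S^{2p}=g_p^{\,k}.$$

Integrating the non-negative series $\frac1{1+u}=\sum_{p\ge1}u^{2p-2}(1-u)$ from $z$ to 1 gives

$$\ln2-\ln(1+z)=\sum_{p=1}^\infty\left(\frac{1-z^{2p-1}}{2p-1}-\frac{1-z^{2p}}{2p}\right),\qquad -1\le z\le1.$$

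Setting $z=0$ shows that $\sum_p\alpha_p=1$. Now set $z=D_S$. The terms are non-negative, so expectations may be taken term by term. After division by $\ln 2$, this gives

$$1-\mathbb E\log(1+D_S)=\sum_p\alpha_p\,(1-g_p^{\,k})=1-\varphi(k).$$

Finally, for a uniform input bit, $C=\mathbb E\log\frac{W(Y_1|X_1)}{f(Y_1)}=\mathbb E\log(1+D_1)=\varphi(1)$. □

*Proof of Proposition 3.1.* Choose $r=n(1-R)$ linearly independent rows, with supports $S_1,\dots,S_r$ and weights $k_1,\dots,k_r$. Define

$$q(\mathbf y)\triangleq\prod_{i=1}^nf(y_i)\ \prod_{j=1}^r\Big(1+\prod_{i\in S_j}t(y_i)\Big)\ \ge 0 .$$

Expanding the product over $j$ gives one term for each subset of these rows, and the empty subset contributes 1 to $\int q$. A non-empty subset has a non-zero sum modulo 2. Its term therefore contains some $t(y_i)$ to an odd power, and integrates to zero by (2). Thus $\int q=1$.

Let $P$ be the density of $\mathbf Y$. By Jensen's inequality, $\mathbb E\log\frac{q(\mathbf Y)}{P(\mathbf Y)}\le\log\int q=0$. Also, $\prod_{i\in S_j}t(Y_i)=D_{S_j}$, because $\mathbf X$ satisfies the $j$-th check. Hence, by (1) and Lemma 3.1,

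$$
\begin{aligned}
I(\mathbf X;\mathbf Y)=\mathbb E\log\frac{\prod_iW(Y_i|X_i)}{P(\mathbf Y)}
&\le\mathbb E\log\frac{\prod_iW(Y_i|X_i)}{q(\mathbf Y)}\\
&=\mathbb E\log\frac{\prod_{i}(1+D_i)}{\prod_{j}(1+D_{S_j})}
=nC-\sum_{j=1}^r\varphi(k_j).
\end{aligned}\tag{6}
$$

All the logarithms of factors here are integrable, by the lemma. Since $H(\mathbf X)=n-r$, we obtain

$$H(\mathbf X|\mathbf Y)\ge n(1-C)-\sum_{j=1}^r\bigl(1-\varphi(k_j)\bigr).$$

As $\varphi\le1$, the sum may be extended to all $c$ rows. This is (5). □

*Discussion:* The derivation in [11, 16] consists of the following steps.

1. Construct an equivalent channel whose output is a sign and a magnitude.
2. Express $H(\mathbf X|\mathbf Y)$ through output entropies, from which the entropy of the magnitudes later cancels.
3. Split the signs into a syndrome and an index within its coset, and bound the entropy of the index.
4. Bound the conditional entropy of the syndrome by the sum over its bits.
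5. Find the conditional law of a syndrome bit from Gallager's parity formula.
6. Reduce the resulting $k$-fold integral by the Taylor series of $h_2$.

Above, steps 1–5 are replaced by the identity $\int q=1$ and one use of Jensen's inequality. Step 6 becomes Lemma 3.1, which needs only a geometric series. The two proofs are related: under $q$, the syndrome bits are independent given the magnitudes, which is the comparison implicit in step 4. Writing $q$ down explicitly makes it unnecessary to construct any of these variables or to compute their entropies.

**Remark 3.1.** The statement in [16] speaks of an arbitrary parity-check matrix, while its proof uses $n(1-R)$ rows. The full-rank hypothesis is made explicit in [14], and the form (5) for redundant matrices appears in [11, 13]. For such matrices, $c/n$ cannot be replaced by $1-R$ (see Appendix A.2). The density bound below needs no assumption on the rank.

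### 3.2 Bounds on the Parity-Check Density and Achievable Rates

**Theorem 3.1 (Lower Bound on the Asymptotic Parity-Check Density [16, Theorem 4.1]).** Let $0<\varepsilon<1$, and suppose that binary linear codes $\mathcal C_m$ achieve a fraction $1-\varepsilon$ of the capacity of an MBIOS channel with vanishing bit error probability. Then the densities $\Delta_m$ of any parity-check matrices for these codes satisfy

$$\liminf_{m\to\infty}\Delta_m\ >\ \sup_{x\in(0,A]}\frac{K_1(x)+K_2(x)\ln\frac1\varepsilon}{1-\varepsilon},\tag{7}$$

where $A\triangleq g_1$,

$$K_2(x)\triangleq\frac{1-C}{C\ln\frac1x},\qquad K_1(x)\triangleq K_2(x)\,\ln\frac{\xi(1-C)}{C},$$

and $\xi\triangleq1$ for a binary erasure channel (BEC), while $\xi\triangleq\frac1{2\ln2}$ otherwise.

*Proof.* If $A$ were 0 or 1, then every $g_p$, and hence $C=\varphi(1)$, would have that same value. So $0<A<1$. Next,

$$\varphi(k)\ge\xi A^k .$$

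For a general channel, this is the first term of (3). For a BEC, $t$ takes only the values $0$ and $\pm1$, so every $g_p$ equals $A$ and $\varphi(k)=A^k$.

Consider one code, of rate $0<R<1$. The $r=n(1-R)$ rows in (6) contain at most $nR\Delta$ ones, so their average weight is at most $\frac{R\Delta}{1-R}$. From (4), (6) and the convexity of $k\mapsto A^k$,

$$C-R+R\,h_2(P_{\mathrm b})\ \ge\ \frac1n\sum_{j=1}^r\varphi(k_j)\ \ge\ \xi\,(1-R)\,A^{R\Delta/(1-R)}.\tag{8}$$

Apply this to $\mathcal C_m$, solve for $\Delta_m$, and let $m\to\infty$. With $R_\infty\triangleq(1-\varepsilon)C$, we get

$$\liminf_{m\to\infty}\Delta_m\ \ge\ \frac{1-R_\infty}{R_\infty\ln\frac1A}\ \ln\frac{\xi(1-R_\infty)}{\varepsilon C}.\tag{9}$$

The expression under the supremum in (7) equals

$$\frac{1-C}{R_\infty\ln\frac1x}\ \ln\frac{\xi(1-C)}{\varepsilon C}.$$

If the last logarithm is positive, the supremum is attained at $x=A$, and (7) follows from (9) because $1-R_\infty>1-C$. Otherwise the supremum is at most zero. In that case (7) holds because independent rows are non-zero, so that $\Delta_m\ge(1-R_m)/R_m$. □

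**Corollary 3.1 (Upper Bound on the Achievable Rates [16, Corollary 4.1]).** Let binary linear codes $\mathcal C_m$ of rates $R_m$ have vanishing bit error probability over an MBIOS channel. Let $d_{k,m}$ be the fraction of rows of weight $k$ in a full-rank parity-check matrix of $\mathcal C_m$. Put $d_k\triangleq\liminf_md_{k,m}$ and $R\triangleq\liminf_mR_m$. Then

$$R\le1-\frac{1-C}{1-\sum_kd_k\,\varphi(k)}.$$

*Proof.* Let $B_m\triangleq\sum_kd_{k,m}\varphi(k)$ and $B\triangleq\sum_kd_k\varphi(k)$. By (4) and (5),

$$(1-R_m)(1-B_m)\ge1-C-o(1).$$

Fatou's lemma gives $\liminf_mB_m\ge B$. Passing to a subsequence along which $R_m\to R$, we obtain $(1-R)(1-B)\ge1-C>0$, and the claim follows. □

**Corollary 3.2 (Lower Bound on the Bit Error Probability [16, Corollary 4.2]).** In the setting of Proposition 3.1, with $R>0$ and a matrix of full rank, every decoder satisfies

$$h_2(P_{\mathrm b})\ge1-\frac CR+\frac{1-R}{R}\sum_kd_k\,\varphi(k).$$

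*Proof.* Combine (4) with (5) and divide by $R$. □

## 4 Recovering the Quantized Bounds

The quantized bounds of [16, Section 3] follow from those above. Let $Z$ be a symmetric quantization of the output $Y$, possibly with random tie-breaking. Its finitely many values form pairs $(s,\bar s)$ whose members are exchanged when $y$ changes sign. Let $p_s$ and $p_{\bar s}$ be their probabilities when $+1$ is sent. With sums taken over the pairs of positive probability, set

$$\pi_s\triangleq p_s+p_{\bar s},\qquad\theta_s\triangleq\frac{p_s-p_{\bar s}}{\pi_s},\qquad\hat g_p\triangleq\sum_s\pi_s\,\theta_s^{2p}.$$

**Proposition 4.1.** We have $\hat g_p\le g_p$ for all $p$. Moreover, for every $k$,

$$1-\varphi(k)\ \le\sum_{(k_s):\,\sum_sk_s=k}\frac{k!}{\prod_sk_s!}\ \prod_s\pi_s^{k_s}\cdot h_2\!\left(\frac{1-\prod_s\theta_s^{k_s}}{2}\right).\tag{10}$$

*Proof.* For a uniform input bit $X$, we have $t(Y)=\mathbb E[X|Y]$. Therefore $\mathbb E[t(Y)|Z]=\mathbb E[X|Z]$, which equals $\theta_s$ at $Z=s$ and $-\theta_s$ at $Z=\bar s$. Conditional Jensen's inequality gives $\hat g_p\le g_p$.

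For a BSC with crossover probability $\frac{1-\theta}2$, the identity $\varphi(1)=C$ reads

$$h_2\Big(\frac{1-\theta}2\Big)=1-\sum_p\alpha_p\theta^{2p}.$$

By this identity and the multinomial theorem, the right side of (10) equals $1-\sum_p\alpha_p\hat g_p^{\,k}$. This is at least $1-\varphi(k)$. □

Substituting (10) in (5) gives [16, Propositions 3.1 and 3.2]. Taking $x=\hat g_1\le A$ in (7) gives the density bounds of [16, Theorems 3.1 and 3.2], for every choice of quantization levels. Hard decisions with error probability $w$ correspond to $x=(1-2w)^2$, which is the general bound of [12, Theorem 2.1].

## 5 Summary and Outlook

The bounds of Wiechman and Sason follow from inequality (6), which says that each linearly independent check of weight $k$ lowers the Shannon bound $nC$ on the mutual information by $\varphi(k)$. Its proof consists of the normalization of a Riesz product, Jensen's inequality and one series.

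The proof of (6) uses only that the input satisfies the checks. The inequality therefore holds for any distribution on the code, including the uniform distribution on a non-linear subcode. Nor does the proof need the same channel at every position. If position $i$ has capacity $C_i$ and moments $g_{i,p}$, then $nC$ becomes $\sum_iC_i$ and $g_p^{\,k_j}$ becomes $\prod_{i\in S_j}g_{i,p}$. This gives the entropy bound for parallel channels [13, Proposition 3.1].

The gap between the two sides of (6) is exactly the relative entropy $D(P\|q)$. A density that reflects how the checks overlap could reduce this gap. It might then give bounds that depend on the degrees of the variable nodes, as asked for in [16, Section 6]. We leave this question open.

## Appendix A

### A.1 The Constants in Terms of the LLR

Let $L=\ln\frac{W(Y|1)}{W(Y|-1)}$, so that $t(Y)=\tanh(L/2)$. Let $a$ be the density of $L$ when $+1$ is sent, with point masses allowed, including one at $+\infty$. Channel symmetry gives $a(-l)=e^{-l}a(l)$. The function $\tanh^{2p}(l/2)$ is even and vanishes at zero. Hence, by (1) and (2),

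$$\int_0^\infty a(l)(1+e^{-l})\tanh^{2p}\Big(\frac l2\Big)\,dl=\mathbb E\bigl[t(Y)^{2p}\,\big|\,X=1\bigr]=\int f\,(1+t)\,t^{2p}\,dy=g_p .$$

The left side is the integral in [16, Eqs. (50), (72) and (73)]. For $p=1$, it equals $\int_0^\infty a(l)\frac{(1-e^{-l})^2}{1+e^{-l}}\,dl$, which is the constant $A$ of [16, Eq. (64)].

### A.2 An Example with a Redundant Row

The matrix with rows $100$, $100$ and $011$ defines the code $\{000,011\}$. Here $R=\frac13$, $d_1=\frac23$ and $d_2=\frac13$. Over a BEC, $\varphi(k)=C^k$ and $H(\mathbf X|\mathbf Y)=(1-C)^2$. Replacing $c/n$ by $1-R$ in (5) would give $H(\mathbf X|\mathbf Y)\ge(1-C)(1-\frac23C)$, which is false for $0<C<1$.
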